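\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An entangled local $T(b)$ theorem]{A local $T(b)$ theorem for entangled multilinear Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local $T(b)$ theorem for the entangled multilinear forms of Kova\v{c} and Thiele, with standard as well as perfect dyadic kernels. This answers a question of Mirek and Thiele, whose theorem follows from the case of a graph with disjoint edges. Their mean condition is insufficient for entangled forms. Instead, we normalize each testing function relative to the product of its predecessors. As an application we bound the twisted paraproduct in arbitrary bi-Lipschitz coordinates.
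\end{abstract}

\maketitle

\section{Introduction}

The $T(1)$ theorem \cite{DJ} and the $T(b)$ theorem \cite{DJS} decide the boundedness of a singular integral from its action on a few functions. The freedom to choose $b$ lets one adapt the test to the geometry of the operator, the model example being the Cauchy integral on a Lipschitz curve \cite{CMM}. In the local theorems, which go back to Christ \cite{C}, the testing function may change from cube to cube.

A multilinear form is called entangled if its arguments share variables. The basic example is the twisted paraproduct, which arose in \cite{DeT} and was bounded by Kova\v{c} \cite{K2}; see \cite{DuT} for a survey. Kova\v{c} and Thiele \cite{KT} proved a $T(1)$ theorem for entangled forms indexed by bipartite graphs, and Stip\v{c}i\'c \cite{S} extended it to a class of hypergraphs. Both results concern perfect dyadic kernels. Mirek and Thiele \cite{MT} raised the problem of finding a local $T(b)$ theorem for the forms of \cite{KT}, for which even the hypotheses were unclear. They treated perfect forms without entanglement, and discovered that the testing functions should be indexed by nested sequences of cubes. They also asked about standard kernels.

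In this paper we give such a theorem for all graphs considered in \cite{KT} and for both kinds of kernels. The testing functions may be unbounded and need not be tensor products.

Fix a finite simple bipartite graph without isolated vertices. Its vertex set $V$ consists of two classes $V_1,V_2$ with at least two elements each, and its edge set $E$ has $n$ elements. Fix $d_1\ge1$, $d_2\ge0$ and put $d=d_1+d_2$. Each $v\in V_i$ carries a variable $z_v\in\R^{d_i}$. We write $z=(z_v)_{v\in V}\in\R^N$ and $\kappa=N-d$. An edge $e=\{u,v\}$ with $u\in V_1$ carries the variable $z_e=(z_u,z_v)\in\R^d$. Let $\rho(z)$ be the maximum of $|z_v-z_{v'}|_\infty$ over pairs $v,v'$ in the same class. We study the form
$$\Lambda(F)=\int_{\R^N}K(z)\prod_{e\in E}F_e(z_e)\,dz$$
on tuples $F=(F_e)$ of bounded compactly supported functions on $\R^d$. Fix $0<\alpha<1$. We call the complex valued function $K$ a Calder\'on--Zygmund kernel if it has the following properties.
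\begin{enumerate}
\item[(i)] {\it Decay:} $|K(z)|\le\rho(z)^{-\kappa}$.
\item[(ii)] {\it Smoothness:} If $z,z'$ lie in a dyadic cube of sidelength $\ell\le\rho(z)/4$, then
$$|K(z)-K(z')|\le \ell^\alpha\rho(z)^{-\kappa-\alpha}.$$
\item[(iii)] {\it Qualitative truncation:} $K$ is bounded. No estimate will depend on the bound.
\end{enumerate}
Up to constant factors, this class contains the truncated standard kernels and the perfect dyadic kernels.

For a cube $Q=I\times J\subseteq\R^{d_1}\times\R^{d_2}$ let $\bQ=I^{V_1}\times J^{V_2}\subseteq\R^N$, and let $[U]_Q$ be the average of a function $U$ over $\bQ$. We identify $F_e$ with the function $z\mapsto F_e(z_e)$, so that $[F_e]_Q$ is the usual average over $Q$. The marginal $m_eU$ is the function of $z_e$ obtained by integrating $U$ in all other variables. Put
$$T_eU=m_e(KU),\qquad A(K)=\max_{e\in E}\ \sup_{Q\text{ dyadic}}\,[|T_e\one_{\bQ}|]_Q .$$

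Suppose the connected component of $e$ has $n_1$ and $n_2$ vertices in the two classes. We put $\nu_e=\max(n_1,n_2)$ if the component is complete bipartite or is a tree with $\min(n_1,n_2)=2$, and $\nu_e=\max(n_1,n_2)+1$ otherwise. Counting edges shows that each component contributes at least one to $\sum_e1/\nu_e$, with equality only for stars. Hence this sum exceeds one, and there exist {\it admissible} tuples of exponents, by which we mean $\nu_e<p_e<\infty$ and $\sum_e1/p_e=1$. Let $M_sf$ be the $1/s$-th power of the Hardy--Littlewood maximal function of $|f|^s$.

\begin{thm}[Entangled $T(1)$ theorem]\label{t1}
Let $K$ be a Calder\'on--Zygmund kernel and $s_e>\nu_e$. Then
$$|\Lambda(F)|\le C(1+A(K))\int_{\R^d}\prod_{e\in E}M_{s_e}F_e,$$
where $C$ depends only on the graph, $d_1$, $d_2$, $\alpha$ and the exponents.
\end{thm}

For perfect kernels, the resulting $L^p$ bounds are essentially the theorem of \cite{KT}. The general case will be obtained in the course of our proof.

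A chain of length $j$ is a sequence $Q_1\supseteq\dots\supseteq Q_j$ of dyadic cubes in $\R^d$. A {\it testing system} for an edge $e$ consists of an enumeration $\sigma(1),\dots,\sigma(n-1)$ of the other edges, and of a function $b_{Q_1,\dots,Q_j}$ on $\R^d$ for each chain of length $1\le j\le n-1$. Given a chain, we abbreviate
$$b_i=b_{Q_1,\dots,Q_i},\qquad p_i=p_{\sigma(i)},\qquad \bb_i(z)=\prod_{l\le i}b_l(z_{\sigma(l)}),\qquad \bb_0=1 .$$
The interdependence condition of \cite{MT} is built into this notation. Our main result is the following.

\begin{thm}[Entangled local $T(b)$ theorem]\label{tb}
Let $K$ be a Calder\'on--Zygmund kernel, let $(p_e)$ be admissible and let $B\ge1$. Suppose that each edge $e$ has a testing system with the following properties for all chains of length $1\le j\le n-1$.

\noindent{\it Support condition:} $b_j$ vanishes outside $Q_j$.

\noindent{\it Relative mean condition:}
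\begin{equation}\label{mean}
|[\bb_j]_{Q_j}|\ge|[\bb_{j-1}]_{Q_j}|.
\end{equation}
{\it Norm bound condition:}
\begin{equation}\label{norm}
[|b_j|^{p_j}]_{Q_j}\le B.
\end{equation}
{\it Testing condition:} If $j=n-1$ and $Q=Q_j$, then, with $R$ running over dyadic cubes,
\begin{equation}\label{test}
\Big\|\sup_{R\subseteq Q}\one_R\,[|T_e(\bb_j\one_{\bR})|]_R\Big\|_{L^{1,\infty}}\le B|Q|\prod_{i\le j}[|b_i|^{p_i}]_Q^{1/p_i}.
\end{equation}

Then $A(K)\le C$. Consequently, whenever $\nu_e<r_e\le\infty$ and $\sum_e1/r_e=1$,
\begin{equation}\label{bound}
|\Lambda(F)|\le C\prod_{e\in E}\|F_e\|_{r_e}.
\end{equation}
The constants depend only on the graph, $d_1$, $d_2$, $\alpha$, $B$ and the exponents.
\end{thm}

By the weak type bounds for $M_{p_i}$ and Kolmogorov's inequality, \eqref{test} follows, with some constant, from the simpler condition
\begin{equation}\label{simple}
[|T_e(\bb_{n-1}\one_{\bR})|]_R\le B\prod_{i<n}[|b_i|^{p_i}]_R^{1/p_i}\qquad\text{for all dyadic }R\subseteq Q_{n-1}.
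\end{equation}
In particular, \eqref{test} is necessary for \eqref{bound}.

If the edges are pairwise disjoint, then $\nu_e=1$ and the averages in \eqref{mean} factor. Thus \eqref{mean} follows from the mean condition $[b_j]_{Q_j}=1$ of \cite{MT}. We show in Section \ref{s:mt} that Theorem \ref{tb} implies the main theorem of that paper.

Two examples explain the shape of the hypotheses. Take $d_1=d_2=1$ and the four-cycle, with variables $x_1,x_2,y_1,y_2$ and a function $b^{ij}(x_i,y_j)$ on each edge. The form with kernel $(1+\rho)^{-2}$ is unbounded. Let $r(x)=(-1)^{\lfloor x\rfloor}$, and attach to a chain ending in $Q$ the functions
$$b^{ij}=(1+(-1)^jr(x))\one_Q\ \text{ if }|Q|>1,\qquad b^{ij}=\one_Q\ \text{ if }|Q|\le1.$$
They have mean one and values in $[0,2]$. Condition \eqref{simple} holds for $|R|>1$ because the product of any three of the functions vanishes, and for $|R|\le1$ because $|K|\le1$. So the literal analogue of the theorem of \cite{MT} is false for entangled forms.

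Next, let $b^{1j}$ and $b^{2j}$ be $4^{1/3}$ times the characteristic functions of the left and the right half of $Q$. The product of any three has mean one on $\bQ$ and vanishes on $\bR$ for all dyadic $R\subsetneq Q$, so it satisfies \eqref{test} by the decay of $K$ alone. Hence a joint mean condition with one tuple for each cube does not suffice either.

When the testing functions do not depend on the cube, no chains are needed, and one may also use sums of products.

\begin{thm}[Entangled global $T(b)$ theorem]\label{global}
Let $K$ be a Calder\'on--Zygmund kernel. Suppose that for each edge $e$ there is a function $\bb$ on $\R^N$ with the following properties for all dyadic cubes $Q$.

\noindent{\it Norm bound condition:} $\bb$ is a sum of at most $B$ products $\prod_{f\in E}b_f(z_f)$ with $\|b_f\|_\infty\le B$.

\noindent{\it Accretivity condition:} The measures of the dyadic cubes $R\subseteq Q$ with $|[\bb]_R|<1/B$ add up to at most $B|Q|$.

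\noindent{\it Testing condition:} $[|T_e(\bb\one_{\bQ})|]_Q\le B$.

Then the conclusions of Theorem \ref{tb} hold.
\end{thm}

Testing on Jacobian determinants gives an entangled counterpart of the theorem of Coifman, McIntosh and Meyer.

\begin{thm}[Entangled forms in Lipschitz coordinates]\label{lip}
Let $\Phi_e:\R^d\to\R^\kappa$ be $B$-Lipschitz maps such that $\Psi(z)=\sum_e\Phi_e(z_e)$ satisfies $\rho/B\le|\Psi|\le B\rho$. Let $\kk$ be a bounded function on $\R^\kappa$ with
$$|\kk(w)|\le|w|^{-\kappa},\qquad|\kk(w)-\kk(w')|\le\frac{|w-w'|^\alpha}{|w|^{\kappa+\alpha}},\qquad\Big|\int_{|w|<r}\kk\Big|\le1$$
for $|w-w'|\le|w|/2$ and $r>0$. Then the form with kernel $\kk\circ\Psi$ satisfies \eqref{bound}, with a constant independent of $\|\kk\|_\infty$.
\end{thm}

For example, for every bi-Lipschitz map $\Phi$ of $\R^{d_1}\times\R^{d_2}$, the operator
$$(F,G)\mapsto\iint F(x',y)\,G(x,y')\,\kk\big(\Phi(x',y)-\Phi(x,y')\big)\,dx'dy'$$
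maps $L^p\times L^q$ to $L^r$ if $2<p,q<\infty$ and $1/r=1/p+1/q>1/2$. This is the twisted paraproduct along two transversal Lipschitz foliations. No smallness of the distortion is required. The bounds in \cite{K2}, \cite{D} and \cite{DST} concern linear maps and smooth kernels.

In the linear theory, $L^p$ testing conditions were introduced for perfect kernels in \cite{AHMTT}. Auscher and Yang \cite{AY} transferred them to standard kernels in a range including dual exponents, using the Haar expansion of \cite{BCR}. Hyt\"onen and Nazarov \cite{HN} test maximal truncations, and the supremum in \eqref{test} plays a similar role; see \cite{MMP} for recent work in that direction. Other multilinear local theorems, without entanglement, appear in \cite{GHO} and \cite{HO}.

Our proof does not use martingale differences adapted to $b$. We cut the dyadic cubes into trees on which an entangled square function of the testing functions is small, and show that on such a tree their product acts on the kernel like a constant. The cutting is the extrapolation of Carleson measures from \cite{LM} and \cite{AHMTT}, and the idea of choosing the testing functions one at a time is from \cite{MT}. The square function is controlled by Kova\v{c}'s telescoping method \cite{K1}, applied here to a fractional power of a graph norm in the sense of \cite{H}. We expand the kernel as in \cite{AY}, but edges with a common vertex require additional paraproducts.

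We do not claim that the range of exponents is optimal. We also do not know whether, for entangled forms, the supremum in \eqref{test} can be traded for tests along further enumerations of the edges, as is possible in the setting of \cite{MT}.

\section{Proof of the entangled local $T(b)$ theorem}

\subsection{General setup}

Constants $C$, and those implicit in $\lesssim$, may depend on the graph, $d_1$, $d_2$, $\alpha$, the exponents, and the constants $B$ and $M$ of the statement under discussion. They do not depend on the parameters $\eps$, $\lambda$, $M'$ below.

Fix exponents $s_e$, constant on each component, with $\nu_e<s_e\le2\nu_e$ and $s_e<p_e$. We may take them as close to $\nu_e$ as we wish. Put $\M F=\prod_eM_{s_e}F_e$. Fix $1<q<2$ with $q/(2-q)\le s_e/\nu_e$ for all $e$. Within one component we write $\nu$ and $s$ for $\nu_e$ and $s_e$.

Let $P\subseteq\R^d$ be a cube with sides parallel to the axes, not necessarily dyadic, of sidelength $\ell(P)$. Its descendants are $P$ and the cubes obtained from it by repeated bisection. For functions on $\bP$, let $\E^v_k$ be the conditional expectation in the variable $z_v$ alone with respect to the $k$-th bisection. Thus $\E^v_0$ averages out $z_v$.

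Consider a tuple $F$ and weights $W_e\ge1+|F_e|$. Unless stated otherwise, $W_e=1+|F_e|$. We call $P$ {\it good} if $[W_e^{s_e}]_P\lesssim1$ for all $e$; the constants below depend on this bound. For a vertex $u$ define on $\bP$
$$H_u=\prod_{e\ni u}F_e,\qquad \delta_{u,k}=\big(\E_0^u|(\E^u_k-\E^u_0)H_u|^q\big)^{1/q},\qquad h_u=\sum_{u'}\E_0^{u'}\prod_{e\ni u'}W_e,$$
where $u'$ runs over the vertices in the same class and component as $u$. Both $\delta_{u,k}$ and $h_u\ge1$ depend only on variables of the opposite class. Put
$$\beta_{u,k}(P)=[\delta_{u,k}^2h_u^{\nu-2}]_P^{1/2},\qquad\beta_P=\sum_{u\in V}\beta_{u,1}(P).$$
The next two lemmas are proved in Section \ref{s:lemmas}.

\begin{lem}\label{square}
For every cube $P_0$ and $k\ge1$ we have $\sum_P|P|\beta_{u,k}(P)^2\lesssim k|P_0|$, where $P$ runs over the good descendants of $P_0$.
\end{lem}

\begin{lem}\label{single}
Let $P$ be good. Then $[\prod_eW_e]_P\lesssim1$. If $\{u,v\}$ is an edge, $\gamma\ge0$ is a function of $z_v$, and $W(z_u,z_v)$ is the maximum of the weights in its component, then
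\begin{equation}\label{onevertex}
\Big[\gamma\,\delta_{u,k}\prod_{e\not\ni u}W_e\Big]_P\lesssim\beta_{u,k}(P)\,[\gamma^2W^\nu]_P^{1/2}.
\end{equation}
If $u\ne v$ are not adjacent, then
\begin{equation}\label{twovertices}
\Big[\delta_{u,k}\,\delta_{v,l}\prod_{e\not\ni u,v}W_e\Big]_P\lesssim\beta_{u,k}(P)\beta_{v,l}(P).
\end{equation}
\end{lem}

By homogeneity, the first assertion gives for every cube $P$
\begin{equation}\label{holder}
\Big[\prod_e|F_e|\Big]_P\lesssim\prod_e[|F_e|^{s_e}]_P^{1/s_e}.
\end{equation}

A set $S\subseteq V$ is a {\it face} if it is contained in an edge. Since the graph is bipartite, every other set contains two nonadjacent vertices. Define on $\bP$
$$\Delta_{P,S}=\prod_{v\in S}(\E_1^v-\E_0^v)\prod_{v\notin S}\E_0^v .$$
Let $U=\prod_eF_e$ and let $P$ be good. Since $H_u$ is the only factor of $U$ depending on $z_u$, Lemma \ref{single} gives
\begin{equation}\label{haar}
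\begin{aligned}
\|\Delta_{P,S}U\|_\infty&\lesssim\beta_{u,1}(P)&&\text{if }u\in S,\\
\|\Delta_{P,S}U\|_\infty&\lesssim\beta_{u,1}(P)\beta_{v,1}(P)&&\text{if }u\ne v\text{ lie in $S$ and are not adjacent.}
\end{aligned}
\end{equation}

From now on a {\it tree} is a finite collection $\T$ of dyadic cubes contained in one of its members $R$, the top, such that with each cube it contains all dyadic cubes between that cube and $R$. Its leaves are the children of its members which do not belong to it. They partition $R$. A {\it $C$-partition} of $\T$ is a partition into trees such that the measures of their tops add up to at most $C|R|$.

For any $U\in L^1(\bR)$ we have the telescoping identity
\begin{equation}\label{telescope}
\sum_{L\text{ leaf}}[U]_L\one_L=[U]_R\one_R+\sum_{Q\in\T}\sum_{S\ne\emptyset}\Delta_{Q,S}U,
\end{equation}
where the step functions $\Delta_{Q,S}U$ are restricted to the diagonal $\{\rho=0\}$, identified with $\R^d$. If $S$ is a nonempty face, this restriction is a martingale difference: it is constant on the children of $Q$ and has mean zero on $Q$. The other sets $S$ produce a drift, so that the averages $[U]_Q$ do not form a martingale.

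\subsection{The first stopping time}\label{s:first}

Let $b=(b_f)_{f\in E}$ be a tuple and $0<\eps\le1$. A tree $\T$ is {\it $\eps$-flat} for $b$ if its cubes are good and
$$\sum_{Q\in\T}\beta_Q^2\one_Q\le\eps^2 .$$
We claim that every tree of good cubes has a $C\eps^{-2}$-partition into singletons and $\eps$-flat trees.

Starting from the top $R$, stop at the maximal $Q\in\T$ with $\sum_{Q\subseteq Q'\subseteq R}\beta_{Q'}^2>\eps^2$. The cubes not contained in a stopping cube, if there are any, form a flat tree. Make each stopping cube a singleton, and restart from each of its children in $\T$. Each $\beta_{Q'}$ is used in only one of these steps. Hence the measures of all stopping cubes add up to at most $\eps^{-2}\sum_{Q'\in\T}|Q'|\beta_{Q'}^2$, and the claim follows from Lemma \ref{square}.

Now let $\T$ be $\eps$-flat with top $R$. Let $\bb=\prod_fb_f$ and let $\varphi$ be a function of $z_e$ with $|\varphi|\le1$. Then
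\begin{align}
\sum_{Q\in\T}|Q|\,\|\Delta_{Q,S}(\bb\varphi)\|_\infty^2&\lesssim\eps^2|R|&&\text{if }S\not\subseteq e,\label{flat1}\\
\Big\|\sum_{Q\in\T}\|\Delta_{Q,S}(\bb\varphi)\|_\infty\one_Q\Big\|_2^2&\lesssim\eps^2|R|&&\text{if $S$ is not a face.}\label{flat2}
\end{align}
Indeed, replace $b_e$ by $b_e\varphi$, keep the weights, and denote the new numbers by $\beta'$. For $u\notin e$ we have $\beta'_{u,1}=\beta_{u,1}$. Thus \eqref{haar} gives \eqref{flat1}. Of two nonadjacent vertices at least one is outside $e$, so the terms in \eqref{flat2} are at most $C\beta_Q\beta'_Q$. Their sum is pointwise at most $C\eps(\sum_Q\beta_Q'^2\one_Q)^{1/2}$, and Lemma \ref{square} gives \eqref{flat2}. If $\varphi=1$, then \eqref{flat1} holds for all $S\neq\emptyset$.

\subsection{The second stopping time}

We call a tree {\it $(e,M)$-tested} if there is a sum $\bb$ of at most $M$ products $\prod_fb_f$ such that
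\begin{equation}\label{tested}
|[\bb]_Q|\ge1/M,\qquad[|b_f|^{p_f}]_Q\le M,\qquad[|T_e(\bb\one_{\bQ})|]_Q\le M
\end{equation}
for all $Q$ in the tree and all factors $b_f$, the last inequality being required for the leaves as well. This property passes to subtrees. Theorem \ref{tb} follows from Theorem \ref{t1} and the next two lemmas.

\begin{lem}\label{cover}
Under the hypotheses of Theorem \ref{tb} there is $M\lesssim1$ such that, for each $e$, every tree has an $M$-partition into singletons and $(e,M)$-tested trees.
\end{lem}

\begin{lem}\label{criterion}
Let $K$ be a Calder\'on--Zygmund kernel. If, for each $e$, every tree has an $M$-partition into singletons and $(e,M)$-tested trees, then $A(K)\lesssim1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cover}]
Fix $e$ and its testing system. Call a tree $(j,M)$-adapted if there is a chain of length $j$, all of whose cubes contain the top, such that
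$$|[\bb_j]_Q|\ge1/M\quad\text{and}\quad[|b_i|^{p_i}]_Q\le M\qquad\text{for $i\le j$ and all $Q$ in the tree.}$$
Every tree is $(0,1)$-adapted. We show that a $(j-1,M)$-adapted tree $\T$ has a $C'$-partition into singletons and $(j,M')$-adapted trees, which for $j=n-1$ are $(e,M')$-tested. Here $C'$ and $M'$ depend only on $M$ and the fixed data. The lemma follows after $n-1$ steps.

By the first stopping time we may assume that $\T$ is $\eps$-flat for the tuple consisting of $b_1,\dots,b_{j-1}$ and the constant one on all other edges, with $\eps$ to be chosen. Extend the chain by the top $R$ of $\T$. By \eqref{mean}, $|[\bb_j]_R|\ge1/M$. Write $p=p_j$ and $s=s_{\sigma(j)}$, and let $M'\ge4M$.

Let $\mathcal P_1$ consist of the $Q\in\T$ with $[|b_j|^p]_Q>M'$. If $j=n-1$, we also put $Q\in\T$ into $\mathcal P_1$ when $[|T_e(\bb_j\one_{\bP})|]_P>M'$ for $P=Q$ or for a child $P$ of $Q$. By \eqref{norm} and \eqref{test}, the union of $\mathcal P_1$ has measure at most $C|R|/M'$. Let $\mathcal P_2$ consist of the $Q\in\T$ with $|[\bb_j]_Q|<1/(4M)$. The stopping cubes are the maximal cubes of $\mathcal P_1\cup\mathcal P_2$. For large $M'$ the cube $R$ is not among them, and the cubes of $\T$ not contained in any of them form a tree $\T'$ of the required kind.

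The stopping cubes are leaves of $\T'$. On each leaf $L$ of $\T'$ we have $[|b_i|^{p_i}]_L\le2^dM$ for $i<j$. Hence \eqref{holder}, H\"older's inequality and \eqref{norm} give
\begin{equation}\label{leaves}
\sum_{L\in\mathcal F}|L|\,|[\bb_j]_L|\lesssim\sum_{L\in\mathcal F}|L|\,[|b_j|^p]_L^{1/p}\lesssim\tau^{1-1/p}|R|
\end{equation}
for any family $\mathcal F$ of leaves of total measure $\tau|R|$. Fix $M'$ so large that this sum over the leaves in $\mathcal P_1$ is at most $|R|/(4M)$. The sum over the leaves in $\mathcal P_2$ has the same bound.

Integrating \eqref{telescope}, we obtain
$$\Big|\sum_{L}|L|[\bb_j]_L-|R|[\bb_j]_R\Big|\le\sum_{Q\in\T'}\ \sum_{S\text{ not a face}}|Q|\,\|\Delta_{Q,S}\bb_j\|_\infty .$$
Split $b_j$ at height $\lambda$. By \eqref{flat2}, the part where $|b_j|\le\lambda$ contributes at most $C\lambda\eps|R|$ to the right-hand side. The other part $b'$ satisfies $[|b'|^s]_Q\le M'\lambda^{s-p}$ for $Q\in\T'$. By homogeneity, \eqref{haar} and Lemma \ref{square}, it contributes at most $C(M'\lambda^{s-p})^{1/s}|R|$. Choose $\lambda$ large and then $\eps$ small, so that the total is at most $|R|/(4M)$.

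It follows that the sum in \eqref{leaves} over the leaves which are not stopping cubes is at least $|R|/(4M)$. These leaves therefore have total measure at least $\tau|R|$ for some $\tau\gtrsim1$. Repeat the construction on the part of $\T$ inside each stopping cube, which is again flat and $(j-1,M)$-adapted. This gives a $\tau^{-1}$-partition of $\T$.
\end{proof}

\subsection{Pruning the kernel}

We turn to Lemma \ref{criterion}. A dyadic cube $\Omega\subseteq\R^N$ is {\it off-diagonal} if it is not of the form $\bQ$. If such a cube has sidelength $\ell$ and contains $z$, then
\begin{equation}\label{off}
\int_\Omega|K|\lesssim\ell^d,\qquad\avg_\Omega\big|K-\avg_\Omega K\big|\lesssim\ell^\alpha(\ell+\rho(z))^{-\kappa-\alpha}.
\end{equation}
Indeed, on $\Omega$ two variables of the same class range over different dyadic cubes. Where $\rho\le r\le\ell$, they lie within distance $r$ of the boundaries of these cubes. This part of $\Omega$ therefore has measure at most $Cr^{\kappa+1}\ell^{d-1}$, and the first estimate follows from (i). The second follows from the first if $\rho(z)<4\ell$, and from (ii) otherwise.

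Summing the second estimate over the off-diagonal cubes on which $z_e$ ranges over a dyadic cube $Q$, we find for compactly supported $K$ that
\begin{equation}\label{bmo}
\big[|m_eK-[m_eK]_Q|\big]_Q\le C+2[|T_e\one_{\bQ}|]_Q .
\end{equation}

For a tree $\T$ with top $R$ put
$$K_\T=K\one_{\bR}-\sum_{L\text{ leaf}}K\one_{\bL}.$$
Each of these cutoffs is constant on every off-diagonal cube, so $K_\T$ is again a Calder\'on--Zygmund kernel. The main estimate is the following.

\begin{lem}\label{main}
Let $\T$ be a tree with top $R$ which is $\eps$-flat for a tuple $b$, and let $[|b_f|^{p_f}]_Q\le M$ for $Q\in\T$ and $f\in E$. Put $\bb=\prod_fb_f$. Let $e_0$ be an edge, and let $\varphi$ be a function of $z_{e_0}$ which is constant on each leaf and satisfies $|\varphi|\le1$. Then
$$\Big|\int K_\T\,(\bb-[\bb]_R)\,\varphi\Big|\lesssim\big(1+\eps A(K_\T)\big)|R|.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{criterion}]
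First let $\T$ be a tree which is $(e,M)$-tested for every $e$ and is $\eps$-flat for all the tuples involved. The number $A=A(K_\T)$ is finite by (iii), and the supremum defining it may be restricted to cubes $R\in\T$. Fix such a cube and an edge $e$. Let $\T'$ consist of the cubes of $\T$ contained in $R$. Then $K_{\T'}=K_\T\one_{\bR}$ and $A(K_{\T'})\le A$.

By \eqref{bmo} for $K_{\T'}$, the function $m_eK_{\T'}$ has mean oscillation at most $C$ on each leaf. Hence there is a unimodular function $\varphi$ of $z_e$, constant on the leaves, with
$$\|m_eK_{\T'}\|_1\le C|R|+\Big|\int K_{\T'}\varphi\Big|.$$
Let $\bb$ be as in \eqref{tested}. The last inequality there, used for $R$ and for the leaves, gives $|\int K_{\T'}\bb\varphi|\le2M|R|$. Apply Lemma \ref{main} to each summand of $\bb$ and divide by $[\bb]_R$. This gives $\|m_eK_{\T'}\|_1\lesssim(1+\eps A)|R|$, so that $A\le C(1+\eps A)$. We fix $\eps$ so small that $A\le2C$ follows. If instead $\T$ is a singleton $\{R\}$, then $\int|K_\T|\lesssim|R|$ by \eqref{off}.

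Now let $Q$ be a dyadic cube and let $\T_0$ consist of its descendants of sidelength greater than $2^{-J}$. For each $e$ take the partition of $\T_0$ given by the hypothesis, and refine it by the first stopping time, once for each tuple involved. Then take the common refinement over all $e$. A nonempty intersection of two trees is a tree whose top is one of the two tops. We therefore obtain a $C$-partition of $\T_0$ into trees of the two kinds just treated. Their kernels add up to $K_{\T_0}$, and so $\|m_eK_{\T_0}\|_1\lesssim|Q|$. Finally, $\int|K\one_{\bQ}-K_{\T_0}|\le2^{-J\kappa}\|K\|_\infty|Q|$, which tends to zero as $J\to\infty$.
\end{proof}

\subsection{The main estimate}

We prove Theorem \ref{t1} and Lemma \ref{main} together. In both cases we have to estimate $\int KU$ for a kernel supported in some $\bR$. We distinguish them as follows.

In the {\it general case}, $U=\prod_eF_e$, and $R$ is a cube centered at the origin whose children are dyadic and which contains the supports of all $F_e$. We put $A=1+A(K)$ and replace $K$ by $K\one_{\bR}$. By \eqref{off} we have $[|T_e\one_{\bR}|]_R\lesssim A$. The desired bound is $CA\int\M F$.

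In the {\it flat case}, $K=K_\T$, $A=1+A(K_\T)$ and $U=(\bb-[\bb]_R)\varphi$. The desired bound is $C(1+\eps A)|R|$.

In the flat case put $\theta_Q=\sum_{\emptyset\ne S\subseteq e_0}\Delta_{Q,S}U$, viewed as a function on $Q$. We claim that
\begin{equation}\label{small}
|R|\,|[U]_R|^2+\sum_{Q\in\T}\|\theta_Q\|_2^2\lesssim\eps^2|R|.
\end{equation}
Apply \eqref{telescope} to $\bb$. Using orthogonality and \eqref{flat1} for faces, and \eqref{flat2} for the other sets, we get
$$\sum_L|L|\,|[\bb]_L-[\bb]_R|^2\lesssim\eps^2|R|.$$
Since $\varphi$ is constant on the leaves, the left-hand side of \eqref{telescope} for $U$ has $L^2$ norm at most $C\eps|R|^{1/2}$. For $S\not\subseteq e_0$ we have $\Delta_{Q,S}U=\Delta_{Q,S}(\bb\varphi)$, so the sum of these terms has the same bound, again by \eqref{flat1} and \eqref{flat2}. The remaining terms are $[U]_R\one_R$ and the $\theta_Q$. They are mutually orthogonal, which proves \eqref{small}.

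We now decompose the kernel. By a dyadic dilation assume $\ell(R)=1$. Descendants of $R$ or $\bR$ of sidelength $2^{-i}$ are said to have level $i$. Let $D_\Omega$ be the martingale difference of $K$ on a descendant $\Omega$ of $\bR$. By dominated convergence we may discard all $D_\Omega$ beyond some large level, provided our estimates do not depend on that level. This replaces $m_eK$ by a conditional expectation and does not increase its mean oscillations. All sums over cubes below are then finite.

For functions of $(x,y)\in R$, let $X_i$ and $Y_i$ be the conditional expectations of level $i$ in $x\in\R^{d_1}$ and $y\in\R^{d_2}$. Put $\dot X_i=X_{i+1}-X_i$ and $\dot Y_i=Y_{i+1}-Y_i$. In the general case let $e_0$ be any edge. For each vertex $w$ choose an edge $e(w)\ni w$, subject to two rules. If $w\in e_0$, then $e(w)=e_0$. If $w\notin e_0$ is adjacent to an endpoint of $e_0$, which is then unique, $e(w)$ is the edge joining them.

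Let $G$ be a dyadic step function supported in $\bR$, with marginals $f_e=m_eG$. For $e=\{u,v\}$ with $u\in V_1$ define
\begin{align*}
g_{i,e}&=\dot X_i\dot Y_if_e+(1-X_{i+1})\dot Y_i(f_e-f_{e(u)})+\dot X_i(1-Y_{i+1})(f_e-f_{e(v)}),\\
r_{i,e}&=X_iY_if_e+(1-X_i)Y_i(f_e-f_{e(u)})+X_i(1-Y_i)(f_e-f_{e(v)}).
\end{align*}
Let $\Pi_i[G]$ be the function which vanishes outside the cubes $\bQ$ of level $i$ and on each of them equals $2^{i\kappa}$ times
\begin{equation}\label{symbol}
\sum_{u\in V_1}\dot X_iY_if_{e(u)}(z_{e(u)})+\sum_{v\in V_2}X_i\dot Y_if_{e(v)}(z_{e(v)})+\sum_{e\in E}g_{i,e}(z_e).
\end{equation}
On $\bQ$ the term attached to a vertex depends only on the variable of that vertex and has mean zero, while $g_{i,e}$ has mean zero in each of its two variables. Hence
$$m_e\Pi_i[G]=\dot X_iY_if_{e(u)}+X_i\dot Y_if_{e(v)}+g_{i,e}=r_{i+1,e}-r_{i,e}.$$
Put $\Pi_{\ge i}=\sum_{l\ge i}\Pi_l$ and $\Pi=\Pi_{\ge0}$. As $r_{l,e}=f_e$ for large $l$, we conclude that
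\begin{equation}\label{residual}
m_e(G-\Pi_{\ge i}[G])=r_{i,e}.
\end{equation}
Note that $\Pi_i[G]$ depends on $\bQ$ only on the restrictions of the $f_e$ to $Q$, and that it vanishes if $G$ is constant on cubes of level $i$.

Let $K_j$ be the sum of the $D_\Omega$ over the off-diagonal cubes of level $j$. Since $\Pi$ is linear and $\Pi[\one_{\bR}]=0$, we have
\begin{align}
K={}&[K]_R\one_{\bR}+\sum_Q\big(D_{\bQ}-\Pi[D_{\bQ}]\big)\label{term1}\\
&+\Pi[K]\label{term2}\\
&+\sum_j\big(K_j-\Pi[K_j]\big).\label{term3}
\end{align}

We shall use the following standard summation principle. Let $\mathcal F$ be a finite family of descendants of some cube. For $P\in\mathcal F$ let $c_P(F)\ge0$ be absolutely homogeneous in each $F_e$ and depend only on the restrictions to $P$. Say that $P$ is normalized if $[|F_e|^{s_e}]_P\le1$ for all $e$. Suppose that for every $F$ and every normalized $P_0\in\mathcal F$, the sum of $|P|c_P(F)$ over the normalized $P\subseteq P_0$ in $\mathcal F$ is at most $a|P_0|$. Then
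\begin{equation}\label{sum}
\sum_{P\in\mathcal F}|P|c_P(F)\lesssim a\int_{\bigcup\mathcal F}\M F .
\end{equation}
To see this, sort the cubes by the integers $k_e$ with $2^{k_e-1}<[|F_e|^{s_e}]_P^{1/s_e}\le2^{k_e}$. Applying the hypothesis to the maximal cubes of a class bounds its contribution by $a\prod_e2^{k_e}$ times the measure of the part of $\bigcup\mathcal F$ where $M_{s_e}F_e>2^{k_e-1}$ for all $e$. Summation over the $k_e$ gives \eqref{sum}.

\subsection{The estimate for term \eqref{term1}}

We have $|[K]_R|\lesssim A$, so the constant contributes at most $CA|R||[U]_R|$. This is acceptable by \eqref{holder} in the general case and by \eqref{small} in the flat case.

Let $Q$ have level $i$. By \eqref{off} and the definition of $A$, the averages of $K$ over the children of $\bQ$ are $O(A2^{i\kappa})$. The marginals $f_e$ of $D_{\bQ}$ are martingale differences on $Q$. If $e,e'$ share a vertex in $V_1$, then $Y_if_e=Y_if_{e'}$, and similarly for $V_2$. It follows that $\Pi_l[D_{\bQ}]=0$ for $l\ne i$ and that $r_{i,e}=0$. So $D_{\bQ}-\Pi[D_{\bQ}]$ is supported in $\bQ$, is constant on its children, is $O(A2^{i\kappa})$, and has vanishing marginals. Its integral against $U$ is therefore at most
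$$CA|Q|\sum_{S\text{ not a face}}\|\Delta_{Q,S}U\|_\infty .$$
In the general case we sum over $Q$ using \eqref{haar}, Lemma \ref{square} and \eqref{sum}. In the flat case only $Q\in\T$ occur, and \eqref{flat2} gives the bound $C\eps A|R|$.

\subsection{The estimate for term \eqref{term2}}

Here $f_e=m_eK$. Let $\BMO(Q)$ be the dyadic BMO space formed with the descendants of $Q$. By \eqref{bmo}, $\|f_e\|_{\BMO(R)}\lesssim A$. In the flat case we also have $\|f_e\|_{\BMO(L)}\lesssim1$ for each leaf $L$. The Haar projections
$$\pi_1=\sum_i\dot X_iY_i,\qquad\pi_2=\sum_iX_i\dot Y_i,\qquad\pi_3=\sum_i\dot X_i\dot Y_i$$
are bounded on all these spaces, and
\begin{gather*}
\dot X_iY_i=\dot X_i\pi_1,\qquad X_i\dot Y_i=\dot Y_i\pi_2,\qquad\dot X_i\dot Y_i=\dot X_i\pi_3=\dot Y_i\pi_3,\\
(1-X_{i+1})\dot Y_i=\dot Y_i\pi_1,\qquad\dot X_i(1-Y_{i+1})=\dot X_i\pi_2 .
\end{gather*}
Thus \eqref{symbol} is a sum of boundedly many terms of the form
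$$\gamma_Q=(\E_1^u-\E_0^u)\,g(z_e),$$
where $u$ is either endpoint of an edge $e=\{u,v\}$, and $g$ is independent of $Q$ and obeys the same BMO bounds as the $f_e$.

Let $\bar\gamma_Q(z_v)=\sup_{z_u}|\gamma_Q|$. For fixed $z_v$, the function $(\sum_{Q\subseteq Q_0}\bar\gamma_Q^2\one_Q)^{1/2}$ is comparable to the Haar square function of $g-[g]_{Q_0}$ in the variable $z_u$. By the Littlewood--Paley and John--Nirenberg inequalities, its $L^r$ norm is at most $C_r\|g\|_{\BMO(Q_0)}|Q_0|^{1/r}$ for every $1<r<\infty$. If $Q_0$ is good, H\"older's inequality and $s>\nu$ give
$$\sum_{Q\subseteq Q_0}|Q|\,[\bar\gamma_Q^2W^\nu]_Q\lesssim\|g\|_{\BMO(Q_0)}^2|Q_0|.$$
In the average $[\gamma_Q\prod_fF_f]_Q$ we may replace $H_u$ by $(\E_1^u-\E_0^u)H_u$. So \eqref{onevertex} and the Cauchy--Schwarz inequality show, for any family $\mathcal F$ of good descendants of a good cube $Q_0$, that
\begin{equation}\label{para}
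\sum_{Q\in\mathcal F}|Q|\,\Big|\Big[\gamma_Q\prod_fF_f\Big]_Q\Big|\lesssim\|g\|_{\BMO(Q_0)}|Q_0|^{1/2}\Big(\sum_{Q\in\mathcal F}|Q|\beta_{u,1}(Q)^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{square} and \eqref{sum}, the sum over all descendants of any $Q_0$ is at most $C\|g\|_{\BMO(Q_0)}\int_{Q_0}\M F$. With $Q_0=R$ this settles the general case.

In the flat case $U\one_{\bR}$ is a difference of two products $\prod_fF_f$ with $\|F_f\|_{p_f}\lesssim|R|^{1/p_f}$. By the maximal theorem both satisfy
\begin{equation}\label{crude}
\int\M F\lesssim|R|.
\end{equation}
Taking for $Q_0$ the leaves, we see that the cubes $Q\notin\T$ contribute at most $C|R|$.

For $Q\in\T$ we use the choice of the edges $e(w)$. The terms of \eqref{symbol} attached to $e_0$ and its endpoints add up to the martingale difference $(X_{i+1}Y_{i+1}-X_iY_i)f_{e_0}$. Their contribution is the integral over $Q$ of this difference against $\theta_Q$. By the Cauchy--Schwarz inequality and \eqref{small}, the sum over $Q\in\T$ is at most $C\eps A|R|$.

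Every other nonzero term can be written as $\gamma_Q$ with $u\notin e_0$. This needs checking only for an edge $e$ which joins a vertex $w\notin e_0$ to $e_0$. The first summand of $g_{i,e}$ can be written with either endpoint. Of the other two, one is a difference in $z_w$, and the other contains the factor $f_e-f_{e(w)}=0$. Terms with $u\notin e_0$ integrate to zero against $\varphi$. Against $\bb\varphi$ we use \eqref{para} with $\mathcal F=\T$. As in Section \ref{s:first}, the numbers $\beta_{u,1}$ are not affected by $\varphi$, so flatness gives the bound $C\eps A|R|$.

\subsection{The estimate for term \eqref{term3}}

We show that the integral of \eqref{term3} against $\prod_eF_e$ is at most $C\int\M F$, with no factor $A$. In view of \eqref{crude}, this completes the proofs of Theorem \ref{t1} and Lemma \ref{main}.

A function $G$ on a cube $\bP$ has the Hoeffding decomposition
$$G=\sum_{S\subseteq V}G_S,\qquad G_S=\prod_{v\in S}(1-\E_0^v)\prod_{v\notin S}\E_0^v\,G .$$
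If $S$ is a face, $G_S$ is determined by one of the marginals of $G$. Otherwise all marginals of $G_S$ vanish. Let $\mathcal L_PG$ be the sum of the $G_S$ over the faces, extended by zero outside $\bP$. Then
\begin{equation}\label{lift}
m_e\mathcal L_PG=m_eG,\qquad\|\mathcal L_PG\|_\infty\lesssim\ell(P)^{-\kappa}\max_e\|m_eG\|_\infty .
\end{equation}

An {\it atom of complexity $k\ge1$ at $Q$} is a function which is supported in the concentric triple $3\bQ$, is bounded by $\ell(Q)^{-\kappa}$, is constant on dyadic cubes of sidelength $2^{-k}\ell(Q)$, and has vanishing marginals. We claim that atoms $a_Q$ of complexity $k$, indexed by descendants of $R$, satisfy
\begin{equation}\label{atoms}
\sum_Q\Big|\int a_Q\prod_eF_e\Big|\lesssim k^3\int\M F .
\end{equation}

By \cite[Theorem 3.1]{LN} the cubes $P=3Q$ lie in $3^d$ dyadic lattices, so we may assume that they are descendants of a single cube. By the Hoeffding decomposition on $\bP$ we may also assume that each $a_Q$ has mean zero in $z_u$ and in $z_v$, for two fixed nonadjacent vertices. Expand $a_Q$ on $\bP$ into the pieces
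$$(\E_l^u-\E_{l-1}^u)(\E_{l'}^v-\E_{l'-1}^v)a_Q,\qquad l,l'\ge1 .$$
Put $\omega_l=\min(1,2^{k-l})$. Only a fraction $O(\omega_l)$ of the cubes in the $(l-1)$-st bisection of the range of $z_u$ meet more than one dyadic cube of sidelength $2^{-k}\ell(Q)$. Hence the piece vanishes unless $(z_u,z_v)$ lies in a set of relative measure $O(\omega_l\omega_{l'})$. The two difference operators may be moved onto $H_u$ and $H_v$. If $P$ is good, H\"older's inequality in $(z_u,z_v)$ and \eqref{twovertices} give
$$\Big|\int a_Q\prod_eF_e\Big|\lesssim|P|\sum_{l,l'\ge1}(\omega_l\omega_{l'})^{1-1/q}\beta_{u,l}(P)\beta_{v,l'}(P).$$
Since $\sum_l\omega_l^{1-1/q}l^{1/2}\lesssim k^{3/2}$, Lemma \ref{square} and \eqref{sum} prove \eqref{atoms}.

Fix $j$, and write $G=K_j$ and $\eta_i=2^{-\alpha(j-i)}$. We shall find a representation
\begin{equation}\label{repr}
G-\Pi[G]=\sum_{i=0}^j\ \sum_{P\text{ of level }i}a_P,
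\end{equation}
in which $a_P$ is $C\eta_i$ times an atom of complexity $j-i+1$ at $P$. This suffices, for we can then apply \eqref{atoms} for each value of $j-i$ and use $\sum_k2^{-\alpha k}k^3<\infty$.

For $P$ of level $i\le j$, let $G^P$ be the restriction of $G$ to the set of $z\in3\bP$ with $z_{e_0}\in P$. For $P$ of level $j+1$ put $G^P=0$. With $P'$ running over the children of $P$, put
$$\dot G^P=G^P-\sum_{P'}G^{P'},\qquad G^{<i}=G-\sum_{P\text{ of level }i}G^P .$$
By \eqref{off}, $|G|\lesssim2^{-j\alpha}(2^{-j}+\rho)^{-\kappa-\alpha}$. We have $\rho\gtrsim2^{-i}$ on the support of $G^{<i}$, and on that of $\dot G^P$ if $i<j$. Therefore, for $P$ of level $i\le j$,
\begin{equation}\label{far}
2^{-i\kappa}\|\dot G^P\|_\infty+\|m_e\dot G^P\|_\infty+\|m_eG^{<i}\|_\infty\lesssim\eta_i .
\end{equation}

The marginals $f_e$ of $G^P$ are merely $O(1)$, but they have cancellation. Let $l\le j$. Since $G^P$ is a sum of martingale differences of level $j$, we have $X_lY_lf_e=0$. Next let $e=\{u,v\}$ and $e'=\{u,v'\}$ with $u\in V_1$, and let $J\subseteq\R^{d_2}$ be the cube of level $l$ containing $y$. Then
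\begin{align*}
|Y_l(f_e-f_{e'})(x,y)|&\le\frac1{|J|}\int_{z_u=x}|G(z)|\,|\one_J(z_v)-\one_J(z_{v'})|\\
&\lesssim\frac1{|J|}\int_J\big(1+2^j\dist(y',\partial J)\big)^{-\alpha}dy'\lesssim\eta_l .
\end{align*}
Here we used that $\rho(z)\ge\dist(y',\partial J)$ if one of $z_v,z_{v'}$ equals $y'\in J$ and the other is outside $J$. If $d_2=0$, the left-hand side vanishes. The same bound holds with the classes interchanged. Put
$$\Gamma_P=\mathcal L_{3P}\big(G^P-\Pi_{\ge i}[G^P]\big).$$
Inserting these bounds with $l=i$ and $l=i+1$ into \eqref{symbol} and \eqref{residual}, and using \eqref{lift}, we get for $i<j$
\begin{equation}\label{near}
\|\Pi_i[G^P]\|_\infty+\|\Gamma_P\|_\infty\lesssim2^{i\kappa}\eta_i .
\end{equation}
For $i=j$ this follows from $f_e=O(1)$.

Finally, for any dyadic step function $G'$ supported in $\bR$, put
$$\Theta_i[G']=\sum_{P\text{ of level }i}\mathcal L_P\big(\one_{\bP}\Pi_{\ge i}[G']\big).$$
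On each $\bP$ of level $i$ it has the same marginals as $\Pi_{\ge i}[G']$. By \eqref{symbol}, \eqref{residual} and \eqref{lift},
\begin{equation}\label{theta}
\|\Pi_i[G']\|_\infty+\|\Theta_i[G']\|_\infty\lesssim2^{i\kappa}\max_e\|m_eG'\|_\infty .
\end{equation}

For $P$ of level $i\le j$ we now define
$$a_P=\dot G^P-\Pi_i[G^P]-\Theta_{i+1}[\dot G^P]+\sum_{P'}\Gamma_{P'}-\Gamma_P+\one_{\bP}\,(\Theta_i-\Theta_{i+1}-\Pi_i)[G^{<i}].$$
This function is supported in $3\bP$ and is constant on cubes of sidelength $2^{-j-1}$. It is $O(2^{i\kappa}\eta_i)$ by \eqref{far}, \eqref{near} and \eqref{theta}. Deleting all the operators $\mathcal L$ from its definition does not change the marginals and makes the expression vanish identically. So $a_P$ is a multiple of an atom, as required.

With $\Sigma_i=\sum_{P\text{ of level }i}\Gamma_P-\Theta_i[G^{<i}]$ we have
$$\sum_{P\text{ of level }i}a_P=G^{<i+1}-G^{<i}-\Pi_i[G]+\Sigma_{i+1}-\Sigma_i .$$
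Here $G^{<0}=0$, $G^{<j+1}=G$ and $\Sigma_{j+1}=0$. Also $\Sigma_0=\Gamma_R=0$, because $r_{0,e}=\int G=0$ by Fubini's theorem. Summing over $0\le i\le j$ proves \eqref{repr}.

\subsection{Two lemmas via convexity}\label{s:lemmas}

It remains to prove the lemmas stated in the general setup. By symmetry we assume $u\in V_1$. We write $P=I\times J$ and let $W$ be the maximum of the weights in the component of $u$.

\begin{proof}[Proof of Lemma \ref{square}]
Passing to the maximal good cubes, we may assume that $P_0$ is good. The function $F_e$ is a linear combination of $2W_e$, $2W_e+\operatorname{Re}F_e$ and $2W_e+\operatorname{Im}F_e$. Since $H_u$ is multilinear, it is enough to treat functions with $W_e\le F_e\le3W_e$, keeping the same $h_u$.

We shall construct a quantity $\mathcal B(I\times J)$, for cubes $I,J$ of possibly different sizes, with
$$0\le\mathcal B(I\times J)\lesssim\avg_{I\times J}W^s,$$
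whose average does not decrease when $I$ or $J$ is subdivided. For good $P$ it will satisfy
\begin{equation}\label{gain}
\beta_{u,k}(P)^2\lesssim\avg_{I'}\mathcal B(I'\times J)-\mathcal B(I\times J),
\end{equation}
where $I'$ runs over the $k$-th bisection of $I$. This proves the lemma. Indeed, let $B_i$ be the sum of $|P|\mathcal B(P)$ over the $i$-th bisection of $P_0$. The sequence $B_i$ is nondecreasing and bounded by $C|P_0|$, and the sum to be estimated is at most $C\sum_i(B_{i+k}-B_i)\lesssim k|P_0|$.

Suppose first that $\nu\ge2$. Add vertices to the component so that both classes have $\nu$ elements, and number each class from $1$ to $\nu$. Put $F_{ab}=1$ if $ab$ is not an edge, and write $F((x,a),(y,b))=F_{ab}(x,y)$. For $c\in\{1,2\}^\nu$, let $\mu_I$ be the measure on $I\times\{1,\dots,\nu\}$ which on the $a$-th copy of $I$ is $c_a$ times normalized Lebesgue measure. Define $\mu_J$ likewise, with all coefficients equal to one. Put
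$$g_I(\eta_1,\dots,\eta_\nu)=\int\prod_{j=1}^\nu F(\xi,\eta_j)\,d\mu_I(\xi),$$
and let $\|\cdot\|$ be the norm of $L^\nu(\mu_J^\nu)$. With $t=s/\nu\in(1,2]$, let $\mathcal B(I\times J)$ be the sum of $\|g_I\|^t$ over all $c$.

Minkowski's inequality gives $\|g_I\|\lesssim\avg_{I\times J}W^\nu$, and hence the upper bound for $\mathcal B$. Since $g_I=\avg_{I'}g_{I'}$, convexity gives the monotonicity in $I$. The monotonicity in $J$ follows in the same way from the symmetry of
$$\|g_I\|^\nu=\iint\prod_{i,j=1}^\nu F(\xi_i,\eta_j)\,d\mu_I^\nu(\xi)\,d\mu_J^\nu(\eta).$$

The second derivative of $g\mapsto\|g\|^t$ at $g>0$ in a direction $\phi$ is
$$t\|g\|^{t-\nu}\Big((\nu-1)\int g^{\nu-2}\phi^2-(\nu-t)\|g\|^{-\nu}\Big(\int g^{\nu-1}\phi\Big)^2\Big)\ge t(t-1)\|g\|^{t-\nu}\int g^{\nu-2}\phi^2,$$
by the Cauchy--Schwarz inequality. Let $P$ be good. For $0\le\tau\le1/(2+2\|g_{I'}\|)$, the function $g=g_I+\tau(g_{I'}-g_I)$ satisfies $g\ge g_I/2$ and $\|g\|\lesssim1$. We apply Taylor's formula along the segment from $g_I$ to $g_{I'}$, keep only these $\tau$ in the remainder, and average over $I'$. The linear terms cancel, and we obtain
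$$\avg_{I'}\frac{w_{I'}^2}{1+\|g_{I'}\|}\lesssim\avg_{I'}\|g_{I'}\|^t-\|g_I\|^t,\qquad\text{where }w_{I'}^2=\int g_I^{\nu-2}|g_{I'}-g_I|^2 .$$
We have $\avg_{I'}\|g_{I'}\|^t\lesssim[W^s]_P\lesssim1$ and $q/(2-q)\le t$. Hence the inequalities of Minkowski and H\"older give
$$\int g_I^{\nu-2}\Big(\avg_{I'}|g_{I'}-g_I|^q\Big)^{2/q}\le\Big(\avg_{I'}w_{I'}^q\Big)^{2/q}\lesssim\avg_{I'}\frac{w_{I'}^2}{1+\|g_{I'}\|}.$$
Restrict the integral on the left to the points where $\eta_j$ lies in the $j$-th copy of $J$ for every $j$. There $g_{I'}=\sum_ac_a\avg_{I'}H_a$ and $g_I\ge h_u$. Subtracting the functions $g_{I'}-g_I$ for two choices of $c$ which differ only at $u$ isolates $(\E_k^u-\E_0^u)H_u$. This proves \eqref{gain}.

If $\nu=1$, the component is a single edge with a function $F$. Put $g_I(y)=\avg_IF(\cdot,y)$ and $\mathcal B(I\times J)=\avg_Jg_I^s$. The upper bound and the monotonicity are clear. Since $(2-s)q/(2-q)\le(2-s)s\le1$, the inequalities of H\"older and Jensen, followed by Taylor's formula, give for each $y$
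$$g_I^{s-2}\Big(\avg_{I'}|g_{I'}-g_I|^q\Big)^{2/q}\lesssim\avg_{I'}|g_{I'}-g_I|^2(g_{I'}+g_I)^{s-2}\lesssim\avg_{I'}g_{I'}^s-g_I^s .$$
As $h_u^{-1}\le3g_I^{s-2}$, averaging in $y$ proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Let $v$ be a neighbor of $u$, fix $z_v=y$, and take the normalized $L^\nu$ norm of $h_u$ in its other variables. By the inequalities of Minkowski and H\"older, this norm is at most
$$C\avg_{x\in I}W(x,y)\Big(\avg_JW(x,\cdot)^\nu\Big)^{1-1/\nu}\le C\Big(\avg_IW(\cdot,y)^\nu\Big)^{1/\nu}[W^\nu]_P^{1-1/\nu}.$$
Hence $[\gamma^2h_u^\nu]_P\lesssim[\gamma^2W^\nu]_P$, and in particular $[h_u^\nu]_P\lesssim1$.

All averages in the lemma factor over the components. In the component of $u$, the average of a product of weights over $m$ variables of the class of $u$, together covering the edges in the product, is at most $h_u^m$. This gives the first assertion. It also bounds the left-hand side of \eqref{onevertex} by
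$$C[\gamma\delta_{u,k}h_u^{\nu-1}]_P\le C\beta_{u,k}(P)[\gamma^2h_u^\nu]_P^{1/2},$$
which proves \eqref{onevertex}.

If $u$ and $v$ lie in different components, \eqref{twovertices} follows from \eqref{onevertex} with $\gamma=1$, used in each of the two. Otherwise we may ignore the other components. Let $W_0$ be the product of the weights over the edges containing neither $u$ nor $v$.

Suppose that $u,v$ are in the same class, or that $\nu$ exceeds the size of both classes. Then $W_0$ involves at most $\nu-2$ variables of the class of $u$, so $[\delta_{u,k}^2W_0]_P\le\beta_{u,k}(P)^2$. The same holds for $v$, and we conclude by the Cauchy--Schwarz inequality.

In the remaining case the component is acyclic and, after possibly interchanging $u$ and $v$, one class is $\{u,u'\}$ and the other has $\nu$ elements. The vertices $u,u'$ have exactly one common neighbor $w$, and $v$ is adjacent only to $u'$. Let $W'(z_{u'})$ be the product of $\E_0^{w'}W_{u'w'}$ over the neighbors $w'\ne v,w$ of $u'$. There are at most $\nu-2$ of them, so $W'\le h_v^{\nu-2}$ and $[W_{u'w}^2W']_P\le[W^\nu]_P\lesssim1$. Apply the Cauchy--Schwarz inequality, first in the variables of the neighbors of $u$ and then in $z_{u'}$. This gives
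$$[\delta_{u,k}\delta_{v,l}W_0]_P=[\delta_{u,k}\delta_{v,l}W_{u'w}W']_P\le[\delta_{u,k}^2]_P^{1/2}[\delta_{v,l}^2W']_P^{1/2}[W_{u'w}^2W']_P^{1/2},$$
which is at most $C\beta_{u,k}(P)\beta_{v,l}(P)$.
\end{proof}

The proof of Theorem \ref{tb} is complete.

\section{Proofs of the consequences}

\subsection{The theorem of Mirek and Thiele}\label{s:mt}

We deduce the local $T(b)$ theorem of \cite{MT} in its strongest case, that of paths of length $n$, and use the terminology of that paper. Take $n$ disjoint edges and $d_2=0$. The kernel of a perfect form is constant on off-diagonal cubes and satisfies (i) up to a constant factor.

Fix $e$. By repeatedly extending a path and interchanging its last two entries, we find in the admissible collection a path $\sigma$ of length $n$ ending in $e$. Its functions form a testing system satisfying \eqref{mean} and \eqref{norm}. Fix a chain of length $n-1$ and put $Q=Q_{n-1}$, $\bb=\bb_{n-1}$ and $t=T_e(\bb\one_{\bQ})$. The testing condition for $\sigma$ says that $\|t\|_{p_e'}\le B\prod_i\|b_i\one_Q\|_{p_i}$.

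Let $R\subseteq Q$ be dyadic. Interchange the last two entries of $\sigma$, and let $b$ be the function which the new path attaches to the edge $e$ and the chain $Q_1,\dots,Q_{n-2},R$. If $|g|\le\one_R$, then $g-[g]_Rb$ is supported in $R$ and has mean zero. Perfect smoothness therefore gives
$$\int T_e(\bb\one_{\bR})\,g=\int_Rt\,(g-[g]_Rb)+[g]_R\int T_e(\bb\one_{\bR})\,b .$$
The last integral is controlled by the testing condition for the new path, with $b_{n-1}\one_R$ as the free function. Hence
$$[|T_e(\bb\one_{\bR})|]_R\lesssim[|t|^{p_e'}]_R^{1/p_e'}+\prod_{i<n}[|b_i|^{p_i}]_R^{1/p_i}.$$
The weak type bounds for the maximal functions and Kolmogorov's inequality yield \eqref{test}, and Theorem \ref{tb} applies.

\subsection{Proof of Theorem \ref{global}}

Fix an admissible tuple, an edge $e$ and a tree. Make each cube of the tree with $|[\bb]_Q|<1/B$ a singleton. The other cubes split into trees whose tops are the original top or children of these singletons. By the accretivity condition this is a $(1+2B)$-partition, and the latter trees are $(e,M)$-tested for some $M\lesssim1$. Now apply Lemma \ref{criterion} and Theorem \ref{t1}.

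\subsection{Proof of Theorem \ref{lip}}

Since $\Psi$ is Lipschitz and $|\Psi|$ is comparable to $\rho$, the function $K=\kk\circ\Psi$ is a bounded multiple of a Calder\'on--Zygmund kernel. Fix $e$ and write $z=(\xi,\zeta)$ with $\xi=z_e$ and $\zeta\in\R^\kappa$. We verify the hypotheses of Theorem \ref{global} for
$$\bb=\det D_\zeta\Psi .$$
Each entry of this matrix is a sum of bounded functions of single variables $z_f$. Expanding the determinant gives the norm bound condition.

For the testing condition let $\xi\in Q$ and $r=\dist(\xi,\partial Q)>0$. The slice of $\bQ$ at $\xi$ is a cube $\Omega\subseteq\R^\kappa$. It contains one point $\zeta_0$ with $\rho(\xi,\zeta_0)=0$, at distance at least $r$ from $\partial\Omega$. The map $\psi=\Psi(\xi,\cdot)$ is Lipschitz, and $|\psi(\zeta)|$ is comparable to $|\zeta-\zeta_0|$. So $\psi(\partial\Omega)$ misses a ball $\{|w|<cr\}$ with $c\gtrsim1$, on which $\deg(\psi,\Omega,w)$ has a constant value $m$. The change of variables formula for Lipschitz maps \cite[Chapter 5]{FG} gives, for bounded Borel functions $g$,
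$$\int_{\Omega\cap\{|\psi|<cr\}}g(\psi)\det D\psi=m\int_{|w|<cr}g .$$
With $g=1$ we get $|m|\lesssim1$, and then $g=\kk$ shows that this part of $T_e(\bb\one_{\bQ})(\xi)$ is bounded. On the rest of $\Omega$ we use the decay of $\kk$. Altogether
$$|T_e(\bb\one_{\bQ})(\xi)|\lesssim1+\log\big(\ell(Q)/\dist(\xi,\partial Q)\big),$$
and the right-hand side has bounded average over $Q$.

For the accretivity condition let $D\Phi=(D\Phi_f)_{f\in E}$, and let $\E_kD\Phi$ be its conditional expectation with respect to the $k$-th bisection of $Q$. We claim that there are $k\ge1$ and $c_0>0$, depending only on $B$, the graph and the dimensions, such that
\begin{equation}\label{affine}
\big[|\E_kD\Phi-[D\Phi]_Q|^2\big]_Q\le1/k\quad\Longrightarrow\quad|[\bb]_Q|\ge c_0 .
\end{equation}
If all $\Phi_f$ are affine on $Q$, then $\bb$ is constant on $\bQ$, and $\rho/B\le|\Psi|\le B\rho$ gives $|\bb|\ge2c_0$ for a suitable $c_0$. Suppose that \eqref{affine} fails with this $c_0$ for every $k$. Rescale the counterexamples to the unit cube. Since $\Psi$ vanishes on the diagonal, we may subtract constants so that $\Phi_f(0)=0$ without changing $\Psi$. A subsequence then converges uniformly. The derivative of the limit has the same average over all dyadic subcubes, so the limit is affine. Jacobian determinants converge weak-$*$ under uniform convergence with bounded Lipschitz constants \cite[Chapter 8]{Da}. Using this for each $\xi$, and then dominated convergence, we see that $|[\bb]_Q|$ tends to a limit which is at least $2c_0$. This contradiction proves \eqref{affine}.

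By the orthogonality of martingale differences, the measures of the dyadic $Q\subseteq Q_0$ which violate the hypothesis of \eqref{affine} add up to at most $k^2\int_{Q_0}|D\Phi|^2\lesssim|Q_0|$. This is the accretivity condition, and Theorem \ref{lip} follows.

\end{document}
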